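\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Int{{\rm Int}\,}
\def\dist{{\rm dist}\,}
\def\diag{{\rm diag}\,}
\def\ran{{\rm ran}\,}

\begin{document}
\title[Prescribing matrix entries]{Sharp conditions for prescribing the matrix entries of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which entries of the matrix of a Hilbert space operator can be prescribed by choosing an orthonormal basis. The band theorem of M\"uller and Tomilov is extended to arbitrary patterns of entries. Their non-Blaschke condition is replaced by a condition on a weighted Lov\'asz number, which is also necessary for patterns with finite rows. Next we show that, up to a factor arbitrarily close to $1$, an array can be prescribed as soon as its finite parts can, and we characterize the patterns for which this is true. We also extend the known small entries theorem from the zero matrix to band matrices. Finally, for every operator which is not scalar plus compact, we prescribe the moduli of all entries up to a small error, under a square summability condition with the best constant.
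\end{abstract}

\maketitle

\section{Introduction: prescribing entries of a matrix}

Let $T$ be a bounded operator on a separable infinite-dimensional complex Hilbert space $H$. Each orthonormal basis $(u_n)_{n=1}^\infty$ gives a matrix $(\langle Tu_j,u_n\rangle)_{n,j=1}^\infty$, and one may ask how much of this matrix can be chosen in advance. The known answers involve the essential numerical range $W_e(T)$. We recall those which are improved below.

\subsection{Diagonals and bands}
M\"uller and Tomilov proved in \cite{MT1} that a sequence $(\la_n)\subset\Int W_e(T)$ is a main diagonal of $T$ if it satisfies the non-Blaschke condition
\begin{equation}\label{nb}
\sum_{n=1}^\infty\dist\{\la_n,\partial W_e(T)\}=\infty .
\end{equation}
By \cite[Theorem 2.2]{MT2}, one can require in addition that the entries with $1\le|n-j|\le K$ vanish, for any fixed $K$. If the $\la_n$ stay away from the boundary, then small entries can be prescribed on the two adjacent diagonals \cite[Theorem 2.4]{MT2}.

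\subsection{General patterns}
Let $\Delta$ be the diagonal of $\NN\times\NN$. By a \emph{pattern} we mean a symmetric set $B\subset(\NN\times\NN)\setminus\Delta$. Put
\[
F_m(B)=\{n>m:\ (n,j)\notin B\text{ for all }j\le m\}.
\]
As in \cite{MT3}, $B$ is called \emph{admissible} if all the sets $F_m(B)$ are non-empty. The strongest earlier result known to us is \cite[Theorem 1.5]{MT3}. It prescribes the entries on $B\cup\Delta$ for admissible $B$, provided that the diagonal lies in $W_e(T)$ at a positive distance from the boundary, and the other data have small $\ell^1$-norms in all rows and columns. It does not contain the band theorem, and it is suggested in \cite{MT3} that the assumption on the diagonal might be weakened to \eqref{nb}. We show that this fails, and give a correct substitute for \eqref{nb}.

\subsection{Small and large entries}
Extending a theorem of Stout \cite{Stout}, M\"uller and Tomilov showed that if $0\in W_e(T)$ and $(a_n)\notin\ell^1$ is positive, then $|\langle Tu_j,u_n\rangle|\le\sqrt{a_na_j}$ in some basis \cite[Theorem 2.5]{MT2}. For $T$ not scalar plus compact they found a basis in which the diagonal is bounded away from $0$ and
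\begin{equation}\label{old}
\frac{c_1\min\{n,j\}^{1/2}}{\max\{n,j\}^{3/2}}\le|\langle Tu_j,u_n\rangle|\le\frac{c_2}{\max\{n,j\}^{1/2}},\qquad n\ne j,
\end{equation}
and they asked about the gap between these bounds \cite[Theorem 2.8]{MT2}. The model here is a theorem of Lust-Piquard \cite{Lust}: every matrix whose rows and columns are bounded in $\ell^2$ is dominated entrywise by \emph{some} bounded operator. We obtain such a domination within the unitary orbit of a given operator.

\section{Notions, results and strategy}

\subsection{Matricial ranges and Lov\'asz numbers}
Let $(e_n)$ be the standard basis of $\ell^2$, and let $P_N$ be the projection onto the span of $e_1,\dots,e_N$. We write $A_{nj}=\langle Ae_j,e_n\rangle$, and $xy^*$ for the operator $h\mapsto\langle h,y\rangle x$. An operator $Y$ defined on $\ell^2$ is \emph{finitely supported} if $Y=YP_N$ for some $N$.

The set $W_e(T)$ consists of the limits of $\langle Tv_n,v_n\rangle$ over orthonormal sequences $(v_n)$. It is compact and convex. We denote its diameter by $\omega$ and its inradius by $\rho$.

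Let $\cO(T)$ be the set of $A\in B(\ell^2)$ such that for all $N$ and $\de>0$ there are orthonormal $v_1,\dots,v_N\in H$ with $|\langle Tv_j,v_n\rangle-A_{nj}|<\de$ for $n,j\le N$. Every matrix of $T$ belongs to $\cO(T)$. We write $A\in\cO_e(T)$ if the $v_j$ can be found in every subspace of finite codimension. Thus $\cO_e(T)$ is an infinite version of the essential matricial range, see \cite{LPP}. By Lemma \ref{cone} below, it contains all diagonal matrices with entries in $W_e(T)$. If $0\in W_e(T)$, it also contains all $A$ with $\|A\|\le\dist\{0,\partial W_e(T)\}$.

For a pattern $B$ and a positive sequence $d=(d_n)$, let $\vartheta_m(B,d)$ be the supremum of $\|G\|$ over all finitely supported matrices $G\ge0$ which vanish outside $F_m(B)\times F_m(B)$ and satisfy
\[
G_{nn}\le d_n\quad(n\in\NN),\qquad G_{nj}=0\quad((n,j)\in B).
\]
This is the weighted version of the Lov\'asz number \cite{Lov} of the graph induced by $B$ on $F_m(B)$. If a finite set $I\subset F_m(B)$ is independent, that is, $(I\times I)\cap B=\emptyset$, then $G=hh^*$ with $h=\sum_{n\in I}\sqrt{d_n}e_n$ gives
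\begin{equation}\label{indep}
\vartheta_m(B,d)\ge\sum_{n\in I}d_n .
\end{equation}

\subsection{Results}

\begin{theorem}\label{main}
Let $T\in B(H)$, $(\la_n)\subset\Int W_e(T)$, and $0<d_n\le\dist\{\la_n,\partial W_e(T)\}$. Let $B$ be a pattern such that
\begin{equation}\label{theta}
\inf_{m}\vartheta_m(B,d)>0 .
\end{equation}
Then for every $Z\in B(\ell^2)$ with zero diagonal and $\|Z\|<\rho/\omega$ there is an orthonormal basis $(u_n)$ of $H$ such that
\[
\langle Tu_n,u_n\rangle=\la_n\quad(n\in\NN),\qquad
\langle Tu_j,u_n\rangle=\sqrt{d_nd_j}\,Z_{nj}\quad((n,j)\in B).
\]
Conversely, let $B$ have finite rows and let $0<d_n\le1$. If the conclusion holds for the unilateral shift with $\la_n=1-d_n$ and $Z=0$, then \eqref{theta} holds.
\end{theorem}

For constant $d$, condition \eqref{theta} is just admissibility. So, by Schur's test, Theorem \ref{main} contains \cite[Theorem 1.5]{MT3}, with the operator norm in place of the $\ell^1$-bounds (for tuples see Section \ref{final}). It also contains the band theorem, and allows bands of unbounded width.

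\begin{corollary}\label{width}
If the $n$-th row of $B$ has at most $q_n<\infty$ elements and $\sum_n d_n/(1+q_n)=\infty$, then \eqref{theta} holds, and so Theorem \ref{main} applies.
\end{corollary}

For another example, partition $\NN$ into finite intervals $I_p$ and let $B=\bigcup_p(I_p\times I_p)\setminus\Delta$. The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks. Together with \eqref{indep}, this shows that \eqref{theta} is equivalent to $\sum_p\max_{n\in I_p}d_n=\infty$. For dyadic intervals and $d_n=1/n$ the condition fails. Hence \emph{admissibility and \eqref{nb} do not suffice}, even for zero off-diagonal data.

The next theorem removes all smallness assumptions on the data, and it allows a tolerance at each entry.

\begin{theorem}\label{local}
Let $\e_{nj}\in[0,\infty]$ for $n,j\in\NN$, with all $\e_{nn}$ finite. The following are equivalent.
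\begin{itemize}
\item[(i)] For every $m$, $\ \sum_{n}\min_{j\le m}\min\{1,\e_{nj},\e_{jn}\}^2=\infty$.
\item[(ii)] For every $T\in B(H)$ with $0\in\Int W_e(T)$, every $A\in\cO(T)$ and every $t\in(0,1)$ there is an orthonormal basis $(u_n)$ such that
\[
|\langle Tu_j,u_n\rangle-tA_{nj}|\le\e_{nj},\qquad n,j\in\NN.
\]
\end{itemize}
\end{theorem}

Take $\e_{nj}=0$ on $B\cup\Delta$ and $\e_{nj}=\infty$ elsewhere. Then (i) means that $B$ is admissible. By passing to an entrywise convergent subsequence, an array whose finite parts are realized by orthonormal systems extends to an element of $\cO(T)$. This gives the following answer to \cite[Problem 1.1]{MT3}.

\begin{corollary}\label{sets}
Let $0\in\Int W_e(T)$, let $B$ be admissible, and let numbers $a_{nj}$ be given for $(n,j)\in B\cup\Delta$. Suppose that each finite set of the equations $\langle Tv_j,v_n\rangle=a_{nj}$ has an orthonormal solution. Then for every $t\in(0,1)$ there is an orthonormal basis with $\langle Tu_j,u_n\rangle=ta_{nj}$ on $B\cup\Delta$.
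\end{corollary}

The hypothesis is plainly necessary for $(a_{nj})$ to be part of a matrix of $T$. The value $t=1$ is not allowed, as the shift and the array of the identity matrix, which lies in $\cO(T)$, show for Theorem \ref{local}. As a special case of that theorem, every $A$ with $\|A\|<\dist\{0,\partial W_e(T)\}$ agrees on $B\cup\Delta$ with a matrix of $T$. For block diagonal patterns this is Bourin's pinching theorem \cite{Bou}. The three diagonals theorem of \cite{MT2} is recovered in Remark \ref{three}.

For band matrices, neither interior points nor the factor $t$ are needed if errors of Stout's type are allowed.

\begin{theorem}\label{small}
Let $T\in B(H)$ and $K\ge0$, and let $A\in\cO_e(T)$ satisfy $A_{nj}=0$ for $|n-j|>K$. Let $a_n>0$ and $\sum_n\min_{|j-n|\le K}a_j=\infty$. Then there is an orthonormal basis $(u_n)$ such that
\[
|\langle Tu_j,u_n\rangle-A_{nj}|\le\sqrt{a_na_j},\qquad n,j\in\NN .
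\]
\end{theorem}

The case $A=0$, $K=0$ is \cite[Theorem 2.5]{MT2}. Our last theorem concerns the moduli of the entries.

\begin{theorem}\label{large}
Let $T\in B(H)$, and let $\alpha,\beta\in W_e(T)$ satisfy $|\alpha-\beta|=\omega$. Let $(a_{nj})$ be a symmetric non-negative matrix with zero diagonal, whose rows have $\ell^2$-norms at most $r$. Let $\nu\in[\alpha,\beta]$ satisfy $\min\{|\nu-\alpha|,|\nu-\beta|\}>2r$. Then for every positive $(b_n)\notin\ell^1$ there is an orthonormal basis $(u_n)$ such that
\[
a_{nj}\le|\langle(T-\nu)u_j,u_n\rangle|\le a_{nj}+\sqrt{b_nb_j},\qquad n,j\in\NN .
\]
The constant $2$ cannot be decreased.
\end{theorem}

\begin{corollary}\label{gap}
Let $T$ not be scalar plus compact, so that $\omega>0$. Let $f\ge0$ be a non-increasing sequence with $\|f\|_{\ell^2}<\omega/8$, and let $g\notin\ell^2$ be positive. Then in some orthonormal basis $|\langle Tu_n,u_n\rangle|\ge\omega/8$ for all $n$, and
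\[
f(\max\{n,j\})\le|\langle Tu_j,u_n\rangle|\le(f+g)(\max\{n,j\}),\qquad n\ne j.
\]
\end{corollary}

For instance, $f(n)=cn^{-1/2}/\log(n+1)$ and $g(n)=n^{-1/2}$ reduce the gap in \eqref{old} to a logarithm. For bounds depending on $\max\{n,j\}$ some gap must remain, see Remark \ref{must}.

\subsection{Strategy}
We construct a unitary $U:\ell^2\to H$ as a strong limit of contractions $X$. At each stage we have a target matrix $M$ which meets all the requirements. We make sure that the part still to be realized, $(I-X^*X,\,M-X^*TX)$, can be produced by vectors from any subspace of finite codimension.

Two operations alternate. The first realizes a finite piece of this remainder. It uses slowly varying cut-offs, as in Arveson's proof of Voiculescu's theorem \cite{Arv}. The second brings a given vector closer to the range of $X$ by a rank one perturbation. It descends from the completeness argument of \cite{MT1,MT2}, but acts on many basis vectors at once. The matrices $G$ defining $\vartheta_m$ allow us to merge many small distances $d_n$ into one reserve which is large enough for this perturbation.

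\section{Construction of bases: lemmas}

Throughout this section $T_1,\dots,T_k$ are selfadjoint contractions, $T_0=I$, and $W_e(T)\subset\mathbb R^k$ is their joint essential numerical range. A single operator is identified with the pair of its real and imaginary parts. For $X\in B(\ell^2,H)$ put
\[
\Gamma(X)=(X^*T_lX)_{l=0}^k .
\]
Operations on tuples are componentwise, and the norm of a tuple is the largest norm of a component. The symbol ``h.c.'' denotes the adjoint of the preceding term.

Let $\cC$ be the set of tuples $R=(R_0,\dots,R_k)$ of bounded selfadjoint operators on $\ell^2$ with the following property. For every $N$, $\de>0$ and finite-dimensional $L\subset H$ there is $Y=YP_N$ with $\ran Y\perp L$ and $\|\Gamma(Y)-P_NRP_N\|<\de$. Equivalently, for every $N$ there is a weakly null sequence $Y_i=Y_iP_N$ with $\Gamma(Y_i)\to P_NRP_N$. For $P\ge0$ we write $R\succeq P$ if $R-(P,0,\dots,0)\in\cC$.

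The first lemma collects versions of familiar properties of essential matricial ranges.

\begin{lemma}\label{cone}
\begin{itemize}
\item[(a)] $\cC$ is a convex cone, closed under entrywise limits. If $R\in\cC$ and $S\in B(\ell^2)$, then $S^*RS\in\cC$ and $\pm R_l\le R_0$.
\item[(b)] In the definition of $\cC$ one may require $Y^*Y=P_NR_0P_N$. In particular, $A\in\cO_e(T)$ if and only if $(I,A)\in\cC$.
\item[(c)] If $\mu\in W_e(T)$ and $P\ge0$, then $(P,\mu_1P,\dots,\mu_kP)\in\cC$.
\item[(d)] If $T$ is a single operator, $W_e(T)\supset\{z:|z-\la|\le s\}$ and $\|A-\la\|\le s$, then $(I,A)\in\cC$.
\item[(e)] If $0\in\Int W_e(T)$, then there is $\kappa\in(0,1)$ such that $(P,0,\dots,0)+E\in\cC$ whenever $P\ge0$ and $\pm E_l\le\kappa P$ for $0\le l\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\ran Y'$ is orthogonal to all the spaces $\ran T_lY$, then $\Gamma(Y+Y')=\Gamma(Y)+\Gamma(Y')$. So $\cC$ is closed under sums. Replacing $Y$ by $YSP_N$ shows that $S^*P_mRP_mS\in\cC$, and we let $m\to\infty$. The other assertions are immediate.

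(b) Let $Q=P_NRP_N$ and let $P$ be the projection onto $\ran Q_0$. Then $Q=PQP$ by (a). Replace $Y_i$ by $Y_iP(PY_i^*Y_iP)^{-1/2}Q_0^{1/2}$, the inverse being taken on $\ran P$.

(c) For $P=e_ne_n^*$ this is the definition of $W_e(T)$. By (a) it follows for $P=I$, and then for all $P$.

(d) If $A-\la$ is $s$ times a unitary, use the spectral theorem, (c) and (a). In general use a unitary dilation and (a).

(e) Choose $s>0$ such that $W_e(T)$ contains $\pm s$ times each coordinate vector, and put $\kappa=s/(k+s)$. The operators $(P+E_0)/(2k)\pm E_l/(2s)$, $1\le l\le k$, are positive. Apply (c) to them and to these $2k$ points, and add.
\end{proof}

A \emph{stage} is a pair $(X,M)$, where $X\in B(\ell^2,H)$ and $M=(I,M_1,\dots,M_k)$, such that the \emph{remainder} $R=M-\Gamma(X)$ lies in $\cC$. Then $X$ and all $M_l$, $R_l$ are contractions.

\begin{lemma}\label{limit}
Let $\cS$ be a non-empty set of stages and let $c_0>0$. Suppose that the following hold for all $(X,M)\in\cS$ and $N\in\NN$.
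\begin{itemize}
\item[(P1)] For every $\de>0$ and finite-dimensional $L\subset H$ there is $(X',M')\in\cS$ with $\ran(X'-X)\perp L$ and $\|X'e_j\|^2>1-\de$ for $j\le N$.
\item[(P2)] For every unit vector $y\in H$ there is $(X',M')\in\cS$ with $X'P_N=XP_N$ and
\[
\|X'^*y\|^2\ge\|X^*y\|^2+c_0(1-\|X^*y\|^2)^2 .
\]
\end{itemize}
Then there are a unitary $U:\ell^2\to H$ and $(X_s,M^{(s)})\in\cS$ such that $X_s\to U$ strongly and $M^{(s)}\to\Gamma(U)$ entrywise.
\end{lemma}

\begin{proof}
Let $(y_s)$ list each element of a countable dense subset of the unit sphere of $H$ infinitely often. Start with any $(X_0,M^{(0)})\in\cS$, $N_0=1$ and $L_0=\{0\}$.

At step $s$, finitely many applications of (P2) give a stage in $\cS$ whose first component $\tilde X_s$ agrees with $X_{s-1}$ on $\ran P_{N_{s-1}}$ and satisfies $\|\tilde X_s^*y_s\|>1-1/s$. Choose $N_s>N_{s-1}$ with $\|P_{N_s}\tilde X_s^*y_s\|>1-1/s$. Let $L_s$ be spanned by $L_{s-1}$, $y_s$ and $\ran\tilde X_sP_{N_s}$. Apply (P1) with $N_s$, $L_s$ and $\de=1/s$ to get $(X_s,M^{(s)})$.

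For $j\le N_s$ we have $\tilde X_{s+1}e_j=X_se_j$, and so
\[
\tilde X_{s+1}e_j-\tilde X_se_j\in L_{s+1}\ominus L_s .
\]
A bounded sequence with orthogonal increments converges. Hence $X_s$ converges strongly to a contraction $U$ with $\|Ue_j\|=1$ for all $j$. The positive operator $I-U^*U$ has zero diagonal, so $U$ is an isometry. Moreover, $\langle Ue_j,y_s\rangle=\langle\tilde X_se_j,y_s\rangle$ for $j\le N_s$, whence $\|U^*y_s\|>1-1/s$. Thus $U^*$ is an isometry too. Finally, the remainders satisfy $\pm R_l^{(s)}\le I-X_s^*X_s$, so they tend to $0$ entrywise.
\end{proof}

Property (P2) will come from the following identity. Let $(X,M)$ be a stage, let $y\in H$ be a unit vector, and let $\eta,x\in\ell^2$. Put
\[
z=y-X\eta,\qquad X'=X+zx^*,\qquad S=I-\eta x^* .
\]
Expanding the products, we obtain
\begin{equation}\label{id}
X'^*T_lX'+S^*R_lS=M_l+\xi_lx^*+x\xi_l^*+\gamma_lxx^*,
\end{equation}
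where $\xi_l=X^*T_ly-M_l\eta$ and $\gamma_l=\langle T_lz,z\rangle+\langle R_l\eta,\eta\rangle$. Furthermore,
\begin{equation}\label{id2}
\begin{gathered}
\max\{|\gamma_l|,\|z\|^2\}\le\gamma_0=1-2\Re\langle X^*y,\eta\rangle+\|\eta\|^2,\\
X'^*y=X^*y+(1-\langle X^*y,\eta\rangle)x .
\end{gathered}
\end{equation}

We say that $W\in B(\ell^2,H)$ \emph{leaves room} if for every $N$ and $Q=P_NQP_N\in\cC$ there is a weakly null sequence $Y_i=Y_iP_N$ with $\Gamma(Y_i)\to Q$ and $\|W^*T_lY_i\|\to0$ for $0\le l\le k$. For such a sequence $\|CY_i\|\to0$ whenever $C$ is compact. So the property is stable under finite rank perturbations of $W$, and the ranges of the $Y_i$ can be made orthogonal to a given finite-dimensional space. Clearly $W=0$ leaves room.

For the rest of the section assume that $0\in\Int W_e(T)$. Fix $D=\diag(d_n)$ with $0<d_n\le1$, a number $\sigma\in(0,1/2]$, and a stage $(X^0,M^0)$ such that
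\begin{equation}\label{init}
X^0=WD^{1/2},\quad M^0_l=\Lambda_l+D^{1/2}Z^0_lD^{1/2},\quad M^0-\Gamma(X^0)\succeq2\sigma D .
\end{equation}
Here $W$ leaves room, the $\Lambda_l$ are real diagonal contractions, $\Lambda_0=I$, and the $Z_l^0$ are bounded. Call a stage $(X,M)$ \emph{regular} if $X-X^0$ and $M-M^0$ are finitely supported and
\[
R\succeq D^{1/2}\Omega D^{1/2}
\]
for some positive invertible $\Omega$ with essential spectrum in $(\sigma,1]$. The initial stage is regular.

For a regular stage, $X=W_1D^{1/2}$, where $W_1-W$ has finite rank. The tuple $R^1=R-(D^{1/2}\Omega D^{1/2},0,\dots,0)$ lies in $\cC$, consists of contractions, and has the form
\begin{equation}\label{form}
R^1_l=\Lambda_l+D^{1/2}Z_lD^{1/2}.
\end{equation}
The $Z_l$ are bounded and selfadjoint, and their essential norms are at most $C=\|Z^0\|+\|W\|^2+1$. Put
\[
c=\frac{\kappa^2\sigma}{8(1+(k+1)C^2)} .
\]
This constant does not depend on the stage. Below, $G^\circ$ is the off-diagonal part of $G$.

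\begin{lemma}\label{moves}
Let $(X,M)$ be a regular stage and let $N\in\NN$.
\begin{itemize}
\item[(a)] The requirements of {\rm(P1)} are met by a regular stage of the form $(X+Y,M)$.
\item[(b)] Let $y$ be a unit vector and $0<c_1\le c$. There are $m\ge N$, $z\in H$ with $\|z\|\le1$, and $h_1,\dots,h_k\in\ran P_m$ with the following property. Suppose that $G\ge0$ is finitely supported, $x\in\ell^2$, and
\[
GP_m=0,\quad G_{nn}\le cd_n,\quad\|G\|=c_1,\quad Gx=c_1x,\quad\|x\|^2=\kappa c_1/2 .
\]
Then
\[
X'=X+zx^*,\qquad M'_l=M_l+h_lx^*+xh_l^*-G^\circ\Lambda_l-\Lambda_lG^\circ\quad(l\ge1)
\]
define a regular stage which meets the requirements of {\rm(P2)} with $c_0=\kappa c_1/4$.
\end{itemize}
\end{lemma}

Note that (b) remains true if $m$ is increased while $z$ and the $h_l$ are kept fixed.

\begin{proof}
(a) Let $0<\de<1$. Choose $\theta\in(0,\de)$ such that $\de\Omega\ge2\theta I$ and the essential spectrum of $\Omega-\theta I$ lies in $(\sigma,1]$. The convex hull of $\{P_m:m\ge N\}$ contains operators $P$ whose commutators with finitely many given operators are arbitrarily small \cite{Arv}. By polynomial approximation, the same is true of the diagonal operators $\Phi=P^{1/2}$ and $\Psi=(I-P)^{1/2}$. Applying this to $\Omega$ and the $Z_l$ in \eqref{form}, we can arrange that
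\[
\pm(R_l-\Phi R_l\Phi-\Psi R_l\Psi)\le\kappa\theta D/2,\qquad0\le l\le k.
\]
Put $Q=(1-\de)\Phi R\Phi\in\cC$, and choose $N'$ with $Q=P_{N'}QP_{N'}$. Since $W_1$ leaves room, there is $Y=YP_{N'}$ with $\ran Y\perp L$ for which $\Gamma(Y)-Q$ and all $W_1^*T_lY$ are as small as we wish. The operator $D^{-1/2}P_{N'}$ is bounded. So for every such $Y$ with sufficiently small errors,
\[
R':=M-\Gamma(X+Y)=\de R+(1-\de)\Psi R\Psi+E,\qquad\pm E_l\le\kappa\theta D .
\]
By Lemma \ref{cone}, $R'\succeq D^{1/2}\Omega'D^{1/2}$ with $\Omega'=\de\Omega+(1-\de)\Psi\Omega\Psi-\theta I$. Here $\Omega'\ge\theta I$, and $\Omega'$ is a finite rank perturbation of $\Omega-\theta I$. Thus $(X+Y,M)$ is regular. For $j\le N$ we have $\Psi e_j=0$, and so $1-\|(X+Y)e_j\|^2<2\de$. Since $\de$ is arbitrary, (a) follows.

(b) Let $m\ge p\ge N$ and $\eta=P_pX^*y$, and use the notation of \eqref{id}. By \eqref{id2}, $|\gamma_l|\le1$ and $\|z\|\le1$. All $\xi_l$ lie in $\ran D^{1/2}$. Put $h_0=0$ and $h_l=P_m\xi_l$ for $l\ge1$, and write $\xi_l-h_l=D^{1/2}w_l$. Then $w_0=(I-P_p)W_1^*y\to0$ as $p\to\infty$. For fixed $p$ and $l\ge1$, $w_l\to0$ as $m\to\infty$.

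For any bounded $V$, the norms $\|(I-P_m)V\|$ tend to the essential norm of $V$. Hence, by the choice of $c$,
\[
\lim_{m\to\infty}\frac{2c}{\kappa^2}\Bigl(\|(I-P_m)\Omega^{-1/2}\|^2+\sum_{l=0}^k\|(I-P_m)Z_l\Omega^{-1/2}\|^2\Bigr)\le\frac14 .
\]
Also $g:=1-\|X^*y\|^2>0$, because $I-X^*X$ is injective. We may therefore choose $p$, and then $m$, such that $2\|(I-P_p)X^*y\|\le\kappa c_1g^2/4$ and
\begin{equation}\label{omega}
\Omega_1:=\frac{2c}{\kappa^2}\Bigl(\Pi+\sum_{l=0}^kZ_l\Pi Z_l\Bigr)+\frac1\kappa\sum_{l=0}^kw_lw_l^*\le\frac\Omega2
\end{equation}
for every projection $\Pi=P_{m'}-P_m$, $m'>m$.

Now let $G$ and $x$ be given, and take $m'$ with $G=\Pi G\Pi$. Since $P_mx=0$, we have $X'P_N=XP_N$. By \eqref{id2},
\[
\|X'^*y\|^2\ge\|X^*y\|^2+g^2\|x\|^2-2\|(I-P_p)X^*y\|\ge\|X^*y\|^2+\kappa c_1g^2/4 .
\]

It remains to prove regularity. Put $\Lambda'_0=0$ and $\Lambda'_l=\Lambda_l$ for $l\ge1$, and let
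\[
\tilde R_l=R_l-(G^\circ\Lambda'_l+{\rm h.c.})-\gamma_lxx^*-(D^{1/2}w_lx^*+{\rm h.c.}).
\]
The selfadjoint operator $R_l-\tilde R_l$ annihilates $\eta$, so it is unchanged by the congruence with $S$. Thus \eqref{id} gives $M'-\Gamma(X')=S^*\tilde RS$. By \eqref{form},
\[
\tilde R=(I-G)R^1(I-G)+(D^{1/2}\Omega D^{1/2}+2G,0,\dots,0)+E,
\]
where
\begin{align*}
E_l={}&(GD^{1/2}Z_lD^{1/2}+{\rm h.c.})-GR^1_lG+2\Lambda'_l(G-G^\circ)\\
&-\gamma_lxx^*-(D^{1/2}w_lx^*+{\rm h.c.}).
\end{align*}
We have $D^{1/2}GD^{1/2}\le c\Pi$, $c\le\kappa/2$ and $xx^*\le\kappa G/2$. Using the inequality $\pm(V_1^*V_2+V_2^*V_1)\le sV_1^*V_1+s^{-1}V_2^*V_2$, $s>0$, we estimate the five terms:
\begin{align*}
\pm(GD^{1/2}Z_lD^{1/2}+{\rm h.c.})&\le\tfrac\kappa2G+\tfrac{2c}\kappa D^{1/2}Z_l\Pi Z_lD^{1/2},\\
\pm GR^1_lG&\le\tfrac\kappa2G,\\
\pm2\Lambda'_l(G-G^\circ)&\le2cD^{1/2}\Pi D^{1/2},\\
\pm\gamma_lxx^*&\le\tfrac\kappa2G,\\
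\pm(D^{1/2}w_lx^*+{\rm h.c.})&\le\tfrac\kappa2G+D^{1/2}w_lw_l^*D^{1/2}.
\end{align*}
Hence $\pm E_l\le\kappa(2G+D^{1/2}\Omega_1D^{1/2})$, and Lemma \ref{cone} yields $\tilde R\succeq D^{1/2}(\Omega-\Omega_1)D^{1/2}$.

Finally, $D^{1/2}S=S_1D^{1/2}$, where $S_1=I-(D^{1/2}\eta)(D^{-1/2}x)^*$ is invertible since $(I-S_1)^2=0$. So
\[
M'-\Gamma(X')\succeq D^{1/2}S_1^*(\Omega-\Omega_1)S_1D^{1/2}.
\]
By \eqref{omega}, the operator $S_1^*(\Omega-\Omega_1)S_1$ is positive and invertible. It differs from $\Omega$ by a finite rank operator, so $(X',M')$ is regular.
\end{proof}

\section{Matrices with given entries: proofs}

In all the proofs, the required basis is $u_n=Ue_n$, where $U$ is given by Lemma \ref{limit}.

\begin{proof}[Proof of Theorem \ref{main}]
After a translation and a scaling, $W_e(T)\supset\{z:|z|\le\rho\}$ and $\|T\|\le1$. Then $d_n\le1$. Put $\Lambda=\diag(\la_n)$ and $A=\Lambda+D^{1/2}ZD^{1/2}$. Since $|\la_n|+d_n\le\omega$, the point $\la_n/(1-d_n/\omega)$ is within $d_n$ of $\la_n$, and so it lies in $W_e(T)$. With $s=\omega\|Z\|/\rho<1$ we have
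\[
(I,A)=(I-D/\omega,\Lambda)+\omega^{-1}D^{1/2}(sI,\omega Z)D^{1/2}+((1-s)D/\omega,0).
\]
The first two terms lie in $\cC$ by Lemma \ref{cone}. So \eqref{init} holds for $X^0=0$, $M^0=(I,A)$ and small $\sigma$.

Let $\cS$ be the set of regular stages for which $M$ agrees with $M^0$ on $B\cup\Delta$. Lemma \ref{moves}(a) gives (P1). Fix $\theta\in(0,1)$ smaller than the infimum in \eqref{theta}, and apply Lemma \ref{moves}(b) with $c_1=c\theta$. For the resulting $m$, take a matrix $G_0$ as in the definition of $\vartheta_m(B,d)$ with $\|G_0\|>\theta$. Put $G=c_1G_0/\|G_0\|\le cG_0$, and let $x$ be a suitably normalized eigenvector of $G$ for the eigenvalue $c_1$. Since $x$ is supported in $F_m(B)$, the matrices $h_lx^*$ and $xh_l^*$ vanish on $B\cup\Delta$. So do $G^\circ\Lambda_l$ and $\Lambda_lG^\circ$. Thus the new stage lies in $\cS$, and Lemma \ref{limit} applies.

For the converse, let $T$ be the shift. In the given basis, the matrix of $I-\Re T$ is positive, has diagonal $(d_n)$, vanishes on $B$, and has essential norm $2$. Since $B$ has finite rows, $F_m(B)$ is cofinite. Taking for $G$ the finite sections of this matrix inside $F_m(B)$, we get $\vartheta_m(B,d)\ge2$ for all $m$.
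\end{proof}

\begin{proof}[Proof of Corollary \ref{width}]
We use the well-known argument behind the Caro--Wei bound. Order a finite set $I\subset F_m(B)$ at random, and keep each $n$ which precedes all its $B$-neighbours in $I$. The resulting set is independent, and contains $n\in I$ with probability at least $1/(1+q_n)$. By \eqref{indep}, $\vartheta_m(B,d)\ge\sum_{n\in I}d_n/(1+q_n)$. As $F_m(B)$ is cofinite, $\vartheta_m(B,d)=\infty$.
\end{proof}

For Theorem \ref{local} we need a non-trivial initial stage. We use Voiculescu's theorem \cite{Voi,Arv} in the following form. Let $\mathfrak A\subset B(H)$ be a separable unital $C^*$-algebra, and let $\pi$ be a unital representation of $\mathfrak A$ on a separable space $H'$ which annihilates the compact operators in $\mathfrak A$. Then there are unitaries $U_q:H\oplus H'\to H$ such that, for each $a\in\mathfrak A$, the operators $U_q^*aU_q-a\oplus\pi(a)$ are compact and tend to $0$ in norm. For the related description of weak closures of unitary orbits see \cite{Had}.

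\begin{lemma}\label{start}
Let $0\in\Int W_e(T)$, $A\in\cO(T)$ and $0<t<1$. Then there is $W$ which leaves room and satisfies $(I,tA)-\Gamma(W)\succeq\frac{1-t}2I$.
\end{lemma}

\begin{proof}
There are contractions $V_i:\ell^2\to H$ with $\Gamma(V_i)\to(I,A)$ entrywise. We may assume that $V_i\to V$ weakly. Then $\Gamma(V_i-V)\to(I,A)-\Gamma(V)$ entrywise, so the limit lies in $\cC$. Hence
\[
(I,tA)-t\Gamma(V)\succeq(1-t)I .
\]

Let $\mathfrak A=C^*(T_0,\dots,T_k)$. Given $Q=P_NQP_N\in\cC$, take a weakly null sequence $Y_i=Y_iP_N$ with $\Gamma(Y_i)\to Q$. Along a subsequence, $\lim_iY_i^*aY_i$ exists for all $a\in\mathfrak A$. It defines a completely positive map which vanishes on compact operators. Its minimal Stinespring dilation gives a separable representation $\pi_Q$, also vanishing on compact operators, and an operator $J_Q=J_QP_N$ such that $Q_l=J_Q^*\pi_Q(T_l)J_Q$.

For each $N$ choose a countable dense set of such tuples $Q$. Let $\pi$ be the direct sum of infinitely many copies of each of the corresponding $\pi_Q$. With $U_q$ as in Voiculescu's theorem, put $Wh=\sqrt t\,U_q(Vh\oplus0)$. For large $q$, $\Gamma(W)$ is close to $t\Gamma(V)$, and the required inequality follows from Lemma \ref{cone}(e).

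Fix such a $q$. For a chosen $Q$, let $J_{Q,i}$ be $J_Q$ regarded as a map into the $i$-th copy of $\pi_Q$, and put $Y_i=U_qJ_{Q,i}$. This sequence is weakly null. Since $U_q^*T_lU_q-T_l\oplus\pi(T_l)$ is compact, $\Gamma(Y_i)\to Q$ and $\|W^*T_lY_i\|\to0$. By density, $W$ leaves room.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(i)$\Rightarrow$(ii). Condition (i) is invariant under scaling, so we may assume that $\|T\|\le1$. Put $\e'_{nj}=\frac12\min\{1,\e_{nj},\e_{jn}\}$. By Lemma \ref{start}, \eqref{init} holds with $D=I$, $X^0=W$, $M^0=(I,tA)$, and $\Lambda_l=0$ for $l\ge1$. Let $\cS$ consist of the regular stages with $|(M_l-M^0_l)_{nj}|\le\e'_{nj}$ for all $l,n,j$. Again (P1) follows from Lemma \ref{moves}(a).

Apply Lemma \ref{moves}(b) with $c_1=c$, and increase $m$ so that $M-M^0$ is supported in $[1,m]^2$. Let $r_n=\min_{j\le m}\e'_{nj}$, and let $f=\theta\sum_{m<n\le m'}r_ne_n$, where $\theta$ makes $f$ a unit vector. By (i), $\theta\to0$ as $m'\to\infty$, so we may assume that $\theta\|h_l\|\le1$ for all $l$. Take $G=cff^*$ and $x=(\kappa c/2)^{1/2}f$. Only the entries $(n,j)$ and $(j,n)$ with $j\le m<n$ change. They were equal to those of $M^0$, and they change by at most $r_n\le\e'_{nj}$. So (P2) holds, and Lemma \ref{limit} gives (ii).

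(ii)$\Rightarrow$(i). Suppose that (i) fails for some $m$, and put $r_n=\min_{j\le m}\min\{\e_{nj},\e_{jn}\}$. Choose $p\ge m$ with $\sum_{n>p}r_n^2\le1$. Let $v_1,\dots,v_p,y$ be an orthonormal basis of $\CC^{p+1}$. With $S_+$ denoting the unilateral shift, put
\[
C=\sum_{j\le p}jv_jv_j^*,\qquad J=\sum_{j\le m}(v_jy^*+yv_j^*),\qquad T^{(s)}=s(C+iJ)\oplus S_+ .
\]
Then $0\in\Int W_e(T^{(s)})$, and $A=s\,\diag(1,\dots,p,0,0,\dots)$ is a compression of $T^{(s)}$. Let $(u_n)$, depending on $s$, be given by (ii) with $t=1-1/s$, and let $s\to\infty$.

Since $\e_{jj}<\infty$, we have $\langle(C\oplus0)u_j,u_j\rangle\to j$ for $j\le p$. Considering $j=p,p-1,\dots,1$ in turn, we find unimodular $\zeta_j$, depending on $s$, with $u_j-\zeta_jv_j\to0$. If $\Pi$ is the projection onto the span of $\{u_n:n>p\}$, then $\Pi v_j\to0$ and $\|\Pi y\|\to1$. For $j\le m$,
\[
s^{-1}\Pi T^{(s)}u_j-i\zeta_j\Pi y\to0,\qquad s^{-1}\Pi T^{(s)*}u_j+i\zeta_j\Pi y\to0 .
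\]
For each $n>p$, at least one of the $2m$ vectors $T^{(s)}u_j$, $T^{(s)*}u_j$ has $u_n$-coordinate of modulus at most $r_n$. Therefore $\|\Pi y\|\le1/s+o(1)$, a contradiction.
\end{proof}

\begin{remark}\label{three}
Suppose that $W_e(T)$ contains the discs of radius $\e$ about the points $\la_n$. Put $s=(\e/\omega)^{1/2}$, and let $Z$ have zero diagonal and $\sup_n\sum_j(|Z_{nj}|+|Z_{jn}|)<s\e$. We claim that $\diag(\la_n)+Z$ can be prescribed on $B\cup\Delta$ for every admissible $B$. This contains \cite[Theorem 2.4]{MT2}.

For $n\ne j$ define $\mu$ by $s^2\la_j+(1-s^2)\mu=\la_n$. Then $|\mu-\la_n|\le\e$. For $|\zeta|=1$, compress the $3\times3$ matrix $(\la_j+\e\zeta e_2e_1^*)\oplus\mu$ to the vectors $e_1$ and $se_2+(1-s^2)^{1/2}e_3$. By Lemma \ref{cone},
\[
(e_je_j^*+e_ne_n^*,\ \la_je_je_j^*+\la_ne_ne_n^*+s\e\zeta e_ne_j^*)\in\cC .
\]
Adding these with weights $|Z_{nj}|/(s\e)$ and filling up the diagonal, we get $\diag(\la_n)+Z\in\cO_e(T)$. The assumptions persist, with a slightly smaller $\e$, under a small dilation about an interior point of $W_e(T)$. So Theorem \ref{local} proves the claim.
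\end{remark}

\section{Matrices close to a band matrix: proofs}

\begin{proof}[Proof of Theorem \ref{small}]
Assume that $\|T\|\le1$, and put $\de_n=\min_{|j-n|\le K}a_j$. Let $\cS$ consist of the stages for which $X$ and $M-(I,A)$ are finitely supported and
\[
|(M_l-A_l)_{nj}|<\tfrac12\sqrt{a_na_j},\qquad l=1,2,\quad n,j\in\NN.
\]
It contains $(0,(I,A))$. It suffices to meet the requirements of (P1) and (P2) by finitely supported changes of $X$ and $M$ for which $\sup_{l,n,j}|(M'_l-M_l)_{nj}|/\sqrt{a_na_j}$ is arbitrarily small. We may take $N$ so large that $X=XP_N$ and $M-(I,A)$ is supported in $[1,N]^2$.

For (P1), let $\theta>0$. Put $\varphi_n=0$ for $n\le N$ and $\varphi_{n+1}=\min\{\pi/2,\varphi_n+\theta\de_n\}$ for $n\ge N$. Then $\varphi_n=\pi/2$ for large $n$. Let $\Phi=\diag(\cos\varphi_n)$ and $\Psi=\diag(\sin\varphi_n)$. The tuple $E=R-\Phi R\Phi-\Psi R\Psi$ has entries $R_{nj}(1-\cos(\varphi_n-\varphi_j))$, and $R$ agrees with $(I,A)$ outside $[1,N]^2$. Hence $E$ is finitely supported, $E_0=0$, and $|(E_l)_{nj}|\le K\theta\sqrt{a_na_j}$.

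Let $\Phi=\Phi P_{N'}$. By Lemma \ref{cone}(b), there is $Y=YP_{N'}$, with range orthogonal to $L$ and to all $\ran T_lX$, such that $Y^*Y=\Phi R_0\Phi$ and $\Gamma(Y)$ is arbitrarily close to $\Phi R\Phi$. Put $X'=X+Y$ and
\[
M'=\Gamma(X')+\Psi R\Psi=M-E+\Gamma(Y)-\Phi R\Phi .
\]
This is a stage with $\|X'e_j\|=1$ for $j\le N$, and $M'-M$ is as small as required.

For (P2), let $x=\theta\sum_{N<n\le m}\sqrt{\de_n}e_n$, where $\theta$ makes $x$ a unit vector. Then $\theta\to0$ as $m\to\infty$. Apply \eqref{id} with $\eta=X^*y+\tau x$, where $\tau=1-\|X^*y\|$, and put $M'=\Gamma(X')+S^*RS$. We have $\xi_0=-\tau x$ and $\gamma_0=1-\|X^*y\|^2+\tau^2=2\tau$. So $M'_0=I$, and $(X',M')$ is a stage. By \eqref{id2}, it meets the requirements of (P2) with $c_0=1$.

For $l\ge1$ we have $|\gamma_l|\le2$ and
\[
\xi_l=(X^*T_ly-M_lX^*y)-\tau A_lx .
\]
The first term is finitely supported and does not depend on $m$. Moreover, $|x_j|\le\theta\sqrt{a_j}$ and $|(A_lx)_j|\le(2K+1)\theta\sqrt{a_j}$. Thus $M'-M$ is finitely supported, and its entries are $O(\theta)\sqrt{a_na_j}$ uniformly in $n,j$. Lemma \ref{limit} completes the proof.
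\end{proof}

\begin{remark}
Neither the band structure nor the minimum can be omitted. Let $T$ be a diagonal unitary whose eigenvalues are dense in the circle, so that $\cO_e(T)$ contains all contractions. No orthonormal sequence $(v_i)$ satisfies $\sum_i\|Tv_i-v_{i+1}\|<\infty$. Indeed, $T^{-i}v_i$ would converge to some $v$, so $v_i-T^iv\to0$, whereas the orbit of $v$ is relatively compact. Since $\|Tv_i-v_{i+1}\|^2\le2|1-\langle Tv_i,v_{i+1}\rangle|$, the conclusion of Theorem \ref{small} fails for $Ae_n=e_{2n}$ and $a_n=1/n$. It also fails for $Ae_n=e_{n+2}$, with $a_n=1$ for even $n$ and $a_n=2^{-n}$ for odd $n$.
\end{remark}

\section{Matrices with given moduli: proofs}

The next lemma is a weighted form of a result of Greaves, Mohar and O \cite{GMO}, and its proof follows their approach. We use the following theorem of Marcus, Spielman and Srivastava \cite[Sections 3 and 4]{MSS}. If $v_i$ are finitely many independent random vectors in $\CC^N$, each taking finitely many values, then $\mathbb E\det(x-\sum v_iv_i^*)$ has only real roots, and for some outcome the largest eigenvalue of $\sum v_iv_i^*$ is at most the largest of these roots.

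\begin{lemma}\label{sign}
Let $(a_{nj})$ be a symmetric non-negative matrix with zero diagonal, whose rows have $\ell^2$-norms at most $r$. Then there is a selfadjoint $J\in B(\ell^2)$ with $|J_{nj}|=a_{nj}$ and $\|J\|\le2r$.
\end{lemma}

\begin{proof}
We may assume that $r>0$ and, by compactness, that the matrix is finite. For $n<j$ let $J_{nj}=-J_{jn}=\pm ia_{nj}$, with independent uniform signs. For large $s$, the matrix $J+s$ is the sum of the matrices $a_{nj}(e_n\mp ie_j)(e_n\mp ie_j)^*$ and of fixed non-negative multiples of the $e_ne_n^*$. So the theorem just quoted applies.

Let $\mu_I$ be the expected characteristic polynomial of the restriction of $J$ to an index set $I$. Only involutions contribute to the expected determinant, so for $n\in I$
\[
\mu_I(x)=x\mu_{I\setminus\{n\}}(x)-\sum_{j\in I\setminus\{n\}}a_{nj}^2\,\mu_{I\setminus\{n,j\}}(x).
\]
As in the Heilmann--Lieb bound \cite{HL}, induction on $|I|$ gives $\mu_I(x)\ge r\mu_{I\setminus\{n\}}(x)>0$ for $x\ge2r$. Hence $J\le2r$ for some choice of signs. Since $\overline J=-J$, the spectrum of $J$ is symmetric, and $\|J\|\le2r$.
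\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
After an affine change of $T$, we may assume that $\beta=-\alpha>0$ and $T=T_1+iT_2$ with selfadjoint contractions $T_1,T_2$. Since $[\alpha,\beta]$ is a diameter, $W_e(T_1)=[-\beta,\beta]$. We use Section 3 with $k=1$, for the operator $T_1$ alone.

Split $\NN$ into consecutive finite intervals $I_p$ with $\sum_{n\in I_p}b_n\ge p$. Let $f_p$ be the normalization of $\sum_{n\in I_p}\sqrt{b_n}e_n$. Choose $\theta\in(0,1/2]$ with $|\nu|+2(r+2\theta)<\beta$. Put $s_{nj}=\theta f_p(n)f_p(j)$ if $n$ and $j$ lie in the same interval $I_p$, and $s_{nj}=\theta2^{-n-j}\min\{1,\sqrt{b_nb_j}\}$ otherwise. Then $0<s_{nj}\le\frac12\sqrt{b_nb_j}$, and the rows of $(s_{nj})$ have norms at most $2\theta$.

Lemma \ref{sign} gives a selfadjoint $J$ with zero diagonal such that $|J_{nj}|=a_{nj}+s_{nj}$ for $n\ne j$ and $\|\nu+J\|<\beta$. By Lemma \ref{cone}(c), \eqref{init} holds with $D=I$, $X^0=0$, $M^0=(I,\nu+J)$, $\Lambda_1=0$ and small $\sigma$. For a regular stage put
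\[
V=M_1-\nu+iX^*T_2X .
\]
Then $V-J$ has finitely many non-zero entries. Let $\cS$ consist of the regular stages such that
\begin{equation}\label{strict}
|V_{nj}|<a_{nj}+\sqrt{b_nb_j}\quad(n,j\in\NN),\qquad|V_{nj}|>a_{nj}\quad(n\ne j).
\end{equation}
The initial stage belongs to $\cS$. Along the sequence given by Lemma \ref{limit}, $V$ tends entrywise to $U^*(T-\nu)U$. So we only have to check (P1) and (P2).

The pair $Q$ in the proof of Lemma \ref{moves}(a) satisfies $\pm Q_1\le\beta Q_0$, because $W_e(T_1)=[-\beta,\beta]$. Apply Lemma \ref{cone}(c) to the operators $(Q_0\pm Q_1/\beta)/2$ and the points $(\pm\beta,0)$. It shows that $(Q_0,Q_1,0)$ lies in the cone associated with $(T_1,T_2)$. As $X$ has finite rank, the operator $Y=YP_{N'}$ in that proof can be chosen with $X^*T_2Y=0$ and with $Y^*T_2Y$ arbitrarily small. Then $V$ changes arbitrarily little, and only on the fixed finite set $[1,N']^2$. So \eqref{strict} persists, and (P1) holds.

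Apply Lemma \ref{moves}(b) with $c_1=\min\{c,\theta\}$. Increase $m$ so that $X=XP_m$ and $V-J$ is supported in $[1,m]^2$. For a finitely supported unit vector $f$ with $P_mf=0$, take $G=c_1ff^*$ and $x=(\kappa c_1/2)^{1/2}f$. Then $V$ is replaced by
\[
V+hf^*+fh'^*+i\gamma ff^*,\qquad|\gamma|<\theta/2,
\]
where $h,h'\in\ran P_m$ and $\gamma$ do not depend on $f$. Choose $\tau>0$ such that all non-zero coordinates of $h$ and $h'$ have modulus at least $\tau$. Let $f$ be the normalized restriction of $f_p$ to
\[
\{n\in I_p:\ \tau f_p(n)>2\max_{j\le m}|J_{nj}|\}.
\]
The columns of $J$ lie in $\ell^2$, so the discarded part of $f_p$ tends to $0$ in norm as $p\to\infty$. For large $p$ we thus have $f_p\le f\le\sqrt2f_p$ on the support of $f$.

Let $n$ be in this support and $j\le m$. The entries $(n,j)$ and $(j,n)$ either do not change, or change by more than $2|J_{nj}|$. So their moduli do not decrease. The changes are $O(\sqrt{b_n/p})$, which is less than $\frac12\sqrt{b_nb_j}$ for large $p$. The entries with $n,j\in I_p$ change by less than $s_{nj}$, and no other entry changes. Hence \eqref{strict} persists, and (P2) holds.

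To see that the constant $2$ is optimal, let $T$ be selfadjoint. For $p\ge2$ take a finite subtree of the $p$-regular tree with spectral radius at least $2\sqrt{p-1}-1$. Let $(a_{nj})$ be the direct sum of the adjacency matrices of these trees, the $p$-th one multiplied by $r/\sqrt p$. Let the numbers $b_n$ have sum $1/p$ over the $p$-th block. If the conclusion holds, then the $p$-th diagonal block of $T-\nu$ is within $1/p$, in Hilbert--Schmidt norm, of a selfadjoint matrix with moduli $a_{nj}$. On a tree, such a matrix is unitarily equivalent to the block of $(a_{nj})$ itself, whose extreme eigenvalues tend to $\pm2r$. Therefore $\nu\pm2r\in W_e(T)=[\alpha,\beta]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Put $a_{nj}=f(\max\{n,j\})$ for $n\ne j$. Since $f$ is non-increasing, the rows have norms at most $\|f\|_{\ell^2}<\omega/8$. Of the two points of $[\alpha,\beta]$ at distance $\omega/4$ from an endpoint, one has modulus at least $\omega/4$. Take it for $\nu$, and apply Theorem \ref{large} with $b_n=\min\{g(n)^2,1,\omega/8\}$.
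\end{proof}

\begin{remark}\label{must}
A lower bound $f(\max\{n,j\})$ forces $f\in\ell^2$. On the other hand, an upper bound $g(\max\{n,j\})$ with non-increasing $g\in\ell^2$ gives $(T-\la_n)u_n\to0$ and $(T-\la_n)^*u_n\to0$, where $\la_n=\langle Tu_n,u_n\rangle$. This is impossible for $T=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$, since $T^2=0$ and $T^*T+TT^*=I$. So the conditions $f\in\ell^2$ and $g\notin\ell^2$ in Corollary \ref{gap} are both needed.
\end{remark}

\section{Final remarks}\label{final}

Section 3 deals with selfadjoint tuples. Hence the existence statements of Theorems \ref{main}, \ref{local} and \ref{small} hold, with the same proofs, for any finite selfadjoint tuple, interiors being taken in $\mathbb R^k$. The only change is in Theorem \ref{main}, where Lemma \ref{cone}(e) is used instead of (d), and $\rho/\omega$ becomes a positive constant depending on the tuple. This covers a single selfadjoint operator, as well as the tuples of arbitrary operators considered in \cite[Theorem 1.5]{MT3}.

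We have proved the necessity of \eqref{theta} only for patterns with finite rows. Also, Theorem \ref{local} does not decide which arrays can be prescribed for $t=1$. For $B=\emptyset$, that is the problem of describing all main diagonals of a given operator.

\end{document}
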